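# Poles of Semi-classical Determinants for Generic Horseshoe Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all poles of the Gutzwiller–Voros zeta function and of the quantum Fredholm determinant for analytic horseshoe flows with a generic ceiling function, assuming that one cycle has a nonzero first Birkhoff invariant. Both functions are ratios of entire determinants, and we prove that no two of these determinants share a zero. Hence both functions have infinitely many poles, and the quantum Fredholm determinant has the strictly larger domain of analyticity, as conjectured in 1993. The same theorem decides which Selberg-type products are entire, and shows that the Vattay determinant is the smallest of them.

## I. INTRODUCTION

A cycle expansion reaches only as far as the first pole of the function being expanded. The choice among periodic orbit formulas with the same leading zeros is therefore a question about poles. Consider a hyperbolic flow with two degrees of freedom, whose prime cycles $p$ have periods $T_p$, expanding eigenvalues $\Lambda_p$ and Maslov factors $\mu_p$. With $s$ proportional to $i$ times the wave number, put $t_p=\mu_pe^{-sT_p}|\Lambda_p|^{-1/2}$. The Gutzwiller–Voros zeta function [1] and the quantum Fredholm determinant [2] are

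$$Z(s)=\prod_p\prod_{k\ge0}\bigl(1-t_p\Lambda_p^{-k}\bigr),\qquad F(s)=\prod_p\prod_{k\ge0}\bigl(1-t_p\Lambda_p^{-k}\bigr)^{k+1}.\tag{1}$$

Eckhardt and Russberg [3] found numerically that $Z$ has a pole for the 3-disk repeller. Cvitanović, Rosenqvist, Vattay and Rugh [4], following ref. [2], gave numerical support to the conjecture that $F$ has the larger domain of analyticity for Axiom A systems. Cvitanović and Vattay [5] then introduced determinants $V_j$, entire by the theorems of Rugh [6] and Fried [7], such that

$$Z=\frac{V_0V_3}{V_1V_2},\qquad F=\frac{V_0}{V_2}.\tag{2}$$

Meromorphic continuation of $Z$ has since been proved for smooth contact Anosov flows [8] and for convex obstacles [9].

Formula (2) shows where poles can occur, but the zeros of a denominator may cancel. For a Schottky surface they all do: $Z$ is a Selberg zeta function, and both products are entire. Chaubet and Petkov [9] prove that for analytic obstacles $Z$ has a zero or a pole, without deciding which. We know of no published argument that excludes the cancellations. We prove:

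*For an analytic horseshoe with one twisted cycle and a generic ceiling function, each $V_j$ has infinitely many zeros and no two of them share a zero. The poles of $F$ are exactly the zeros of $V_2$. The poles of $Z$ are exactly the zeros of $V_1$ and of $V_2$.*

This holds in the whole complex plane and for arbitrary Maslov phases. The main limitation is that the ceiling function is generic rather than prescribed. For the first pole of $Z$ we can say more, under a sign condition on the phases. There the twist is unnecessary. Alternatively, with a twist, it suffices to perturb a Hamiltonian action by locally constant delays.

The proof treats the $V_j$ as functions of the weight given to the orbits. A common factor would have to survive when the weight is concentrated on one cycle. We connect that cycle to several others and show that the zeros separate.

Sect. II defines the determinants and states the results. Sect. III studies orbits passing near a cycle, and sect. IV builds the separating weight. In sect. V we show that the determinants have no common factor, and in sect. VI we return to the flows.

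## II. HORSESHOES AND THEIR DETERMINANTS

### A. The flows

Let $f$ be a real-analytic, area- and orientation-preserving diffeomorphism defined near a compact set $K\subset\mathbb R^2$. We assume that $K$ is a *horseshoe*: an infinite, totally disconnected, transitive, locally maximal hyperbolic set. It is coded by a subshift of finite type. "Cycle" will mean prime cycle in $K$, and $n_p$ is the length of $p$. The Maslov factor $\mu_p$ is the product along $p$ of a locally constant function $\mu$ with $|\mu|=1$.

Fix a bounded open set $\Omega\subset\mathbb C^2$ containing $K$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\Omega$ that are real on $\Omega\cap\mathbb R^2$. The *ceiling functions* form the open set $\mathcal T\subset\mathcal B$ of functions positive on $K$. The flow is the suspension of $f$ under $T\in\mathcal T$, so $T_p=\sum_{x\in p}T(x)$.

By Moser's theorem [10], near a point of $p$ there are analytic area-preserving *normal coordinates* in which one turn around $p$ is

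$$f^{n_p}(x,y)=\bigl(\lambda(I)x,\ y/\lambda(I)\bigr),\qquad I=xy,\quad\lambda(0)=\Lambda_p.\tag{3}$$

The cycle is *twisted* if its first Birkhoff invariant $\tau_p=\lambda'(0)/\lambda(0)$ is nonzero.

### B. Entire determinants

A *weight* is a germ along $K$ of a complex-valued analytic function. Let $\mathcal O$ be the space of weights; it contains the locally constant functions. Write $g_p=\prod_{x\in p}g(x)$, and define

$$V_j(g)=\prod_pV_j^p(g_p),\qquad V_j^p(z)=\prod_{k\ge0}\bigl(1-z|\Lambda_p|^{-1/2}\Lambda_p^{-j-k}\bigr)^{N_k},\tag{4}$$

$$\sum_kN_kx^k=\frac1{(1-x)^2(1-x^2)}.$$

Thus $N_k=\lfloor(k+2)^2/4\rfloor$ counts the triples of nonnegative integers with $d+e+2c=k$. The product (4) converges for small $g$. We continue it with the following result, whose bound is also contained in ref. [11].

**Theorem [Rugh, Fried].** *Let $\hat f$ be an analytic diffeomorphism near a totally disconnected hyperbolic basic set, in any dimension, and let $w$ be an analytic weight. Then*

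$$\exp\Bigl(-\sum_{n\ge1}\frac{t^n}n\sum_{\hat f^nx=x}\frac{\prod_{m<n}w(\hat f^mx)}{|\det(1-D\hat f^n(x))|}\Bigr)=\sum_nC_nt^n,$$

*with $|C_n|\le Me^{-cn^{1+\delta}}$ for some $M,c,\delta>0$.*

As in ref. [5], lift $f$ to the space of tangent directions and lift $K$ by its unstable directions $E^u$. The lifted cycles have eigenvalues $\Lambda_p,\Lambda_p^{-1},\Lambda_p^{-2}$. Let $J$ be the stretching factor of a direction, and let $\sigma$ be the locally constant sign of $Df$ on an oriented $E^u$. The weight $w=g\sigma^jJ^{1/2-j}$ gives $V_j(tg)$.

The bound is uniform in $g$. On the Banach space $H^\infty(\Omega')$ of a complex neighbourhood $\Omega'$ of $K$, the coefficient $C_n(g)$ is a continuous homogeneous polynomial of degree $n$. By Baire's theorem, one choice of $M,c,\delta$ works on some ball $\{g_1+h:\|h\|\le r\}$. Since $C_n(h)$ is the top coefficient of $t\mapsto C_n(g_1+th)$, Cauchy's inequality gives $|C_n(h)|\le M(\|h\|/r)^ne^{-cn^{1+\delta}}$ for all $h$. So $V_j$ is holomorphic on $H^\infty(\Omega')$, and

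$$\log|V_j(g)|\le C(1+\log^+\|g\|)^A\tag{5}$$

for some $C,A$. In particular $V_j(s):=V_j(\mu e^{-sT})$ is entire and of finite order in $s$.

Let $P$ denote topological pressure and $\psi=\log|Df|_{E^u}|$. Define $s_j$ by $P(-s_jT-(j+\frac12)\psi)=0$. Then $s_0>s_1>\cdots\to-\infty$, and $s_1<0$ because $P(-\psi)\le0$. The product for $V_j(s)$ converges absolutely for $\operatorname{Re}s>s_j$, so it has no zeros there.

Call the level $j$ *positive* if $\mu_p\Lambda_p^j>0$ for all $p$. For a positive level, $s_j$ is a simple zero of $V_j$. Likewise, for real $\chi$, the number $e^{-P(\chi-(j+1/2)\psi)}$ is a simple zero of least modulus of $t\mapsto V_j(t\mu e^\chi)$, and it is real-analytic in $\chi$. These are the standard facts on the leading pole of a zeta function with positive weights [12].

All levels are positive if $\mu=1$ and all $\Lambda_p>0$. The odd levels are positive for dispersing billiards with Dirichlet conditions, where $\mu_p=\operatorname{sgn}\Lambda_p$.

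### C. Selberg-type products and their poles

Let $m(x)=\sum m_kx^k$ have integer coefficients, $m_0=1$, and radius of convergence greater than $1/\Lambda_{\min}$, where $\Lambda_{\min}=\min_p|\Lambda_p|$. Put

$$Z_m(s)=\prod_p\prod_{k\ge0}\bigl(1-t_p\Lambda_p^{-k}\bigr)^{m_k},\qquad\nu(x)=\sum_j\nu_jx^j=(1-x)^2(1-x^2)\,m(x).$$

Comparing exponents gives

$$Z_m(s)=\prod_{j\ge0}V_j(s)^{\nu_j}.\tag{6}$$

On compact sets $\log V_j=O(\Lambda_{\min}^{-j})$, so (6) continues $Z_m$ meromorphically to $\mathbb C$.

**Theorem 1.** *Suppose that $K$ contains a twisted cycle. For $T$ in a dense $G_\delta$ subset of $\mathcal T$, each $V_j(s)$ has infinitely many zeros, and $V_i(s)$, $V_j(s)$ have no common zero for $i\ne j$.*

So nothing cancels in (6), and we can read off the following.

**Corollary.** *For these $T$ and every $m$, the poles of $Z_m$ are exactly the zeros of the $V_j$ with $\nu_j<0$. In particular:*

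1. *$F$ has infinitely many poles, all of which are poles of $Z$. In addition, $Z$ has infinitely many poles at which $F$ is holomorphic.*
2. *$Z_m$ is entire if and only if all $\nu_j\ge0$. In that case $Z_m/V_0$ is entire and $m_k\ge\lfloor(k+2)^2/4\rfloor$ for all $k$.*
3. *If $j$ is the first index with $\nu_j<0$ and the level $j$ is positive, then $Z_m$ is holomorphic for $\operatorname{Re}s>s_j$ and has a pole of order $|\nu_j|$ at $s_j$.*

The table lists the products compared in refs. [3–5]. Here $1/\zeta_k=\prod_p(1-t_p\Lambda_p^{-k})$, and the last column assumes that the level concerned is positive.

| Product | $\nu(x)$ | Leading pole |
|---|---|---|
| $1/\zeta_0$ | $1-2x+2x^3-x^4$ | double, at $s_1$ |
| $Z$ | $1-x-x^2+x^3$ | simple, at $s_1$ |
| $1/\zeta_0\zeta_1^2$ | $1-4x^2+2x^3+3x^4-2x^5$ | fourfold, at $s_2$ |
| $F$ | $1-x^2$ | simple, at $s_2$ |
| Vattay determinant $V_0$ | $1$ | none |

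Theorem 1 needs some hypothesis on $f$. If $E^u$ extends to an analytic line field, as for a linear baker's map, then $F$ is entire for every $T$ by Rugh's theorem in the plane, and $V_2$ divides $V_0$. The first pole of $Z$ is more robust.

**Theorem 2.** *Suppose that the level 1 is positive. Consider the property that $Z$ has a simple pole at $s_1$, while $F$ is holomorphic in the larger half-plane $\operatorname{Re}s>s_2$.*

*(a) For every horseshoe, it holds for an open dense set of $T\in\mathcal T$.*

*(b) Suppose that $K$ contains a twisted cycle and that $T$ is an action: $dT=f^*\vartheta-\vartheta$, where $\vartheta$ is an analytic one-form and $d\vartheta$ is the area form. Then for all large $L$ the property holds for $T+c$, for Lebesgue almost every function $c$ of $L$ consecutive symbols with $T+c>0$.*

In (b), $T+c$ is again an action. The flight length of a billiard is an action, so (b) covers billiards with a delay attached to each flight.

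## III. PASSAGES NEAR A CYCLE

### A. Two examples of twist

Near a fixed point, the Hénon map $x_{n+1}=1-ax_n^2-x_{n-1}$ reads $v_{n+1}+v_{n-1}=tv_n-av_n^2$, with $t=\Lambda+1/\Lambda$. Substitute $v=x+y+A(x^2+y^2)+Bxy+\cdots$, where $(x,y)$ evolves by (3). Rescaling $x$ and $y$ in this way does not affect whether $\tau$ vanishes. The quadratic terms give $A=-a/((t-2)(t+1))$ and $B=2a/(t-2)$. The $x^2y$ term gives

$$(\Lambda-1/\Lambda)\,\tau=-2a(A+B)=-\frac{2a^2(2t+1)}{(t-2)(t+1)}.$$

This is nonzero for $|t|>2$, so the Hénon horseshoes are twisted.

For two unit disks with gap $d$, the flight length between boundary angles $v,v'$ is $[(d+2-\cos v-\cos v')^2+(\sin v-\sin v')^2]^{1/2}$. It has no cubic terms. At $v=x+y$, $v'=\Lambda x+y/\Lambda$, its quartic part has $x^2y^2$ coefficient $-(d+2)/2d$. The equations of motion then give $\lambda+1/\lambda=2+2d-(d+2)xy+\cdots$ per bounce. So the 3-disk repeller is twisted as well.

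### B. The weight of a passage

Work in normal coordinates at $p$, with $\Lambda=\Lambda_p$ and $\tau=\tau_p$. Take analytic curves $y=Y(x)$ and $x=X(y)$ with $Y(0),X(0)\ne0$. Consider the orbit that starts at $(\xi,Y(\xi))$ and reaches $(X(\eta),\eta)$ after $n$ turns, with $\xi,\eta$ exponentially small in $n$. With $I=\xi Y(\xi)$, $Q=\lambda(I)^{-n}$ and $\beta=n\lambda'(I)/\lambda(I)$, we have

$$\xi=QX(\eta),\qquad\eta=QY(\xi).$$

Differentiating (3) shows that the $n$ turns map

$$(1,Y')\longmapsto\Bigl(Q^{-1}\bigl[1+\beta\xi(Y+\xi Y')\bigr],\ Q\bigl[Y'-\beta Y(Y+\xi Y')\bigr]\Bigr).\tag{7}$$

The determinant of this image with $(X',1)$ is

$$\Delta_n=Q^{-1}\bigl[1-Q^2X'Y'+\beta Q(Y+\xi Y')(X+\eta X')\bigr].\tag{8}$$

Fix $i\ge0$, and put $\alpha=i+\frac12$ and $\varphi(u)=|u|^{-1/2}u^{-i}$. For analytic amplitudes $\rho,\tilde\rho$ let

$$\gamma(n)=\rho(\xi)\,\tilde\rho(\eta)\,\varphi(\Delta_n).$$

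Expansions in $n^l\Lambda^{-mn}$ for orbits near a homoclinic orbit, and the appearance of $\tau$ in them, are known from work on spectral rigidity [13,14]. What we need in addition is the factorized form (10).

**Lemma 1.** *There are polynomials $\Pi_m$ such that, for every $k$,*

$$\gamma(n)=\varphi(\Lambda)^n\Bigl[\sum_{m\le k}\Lambda^{-mn}\Pi_m(n)+O\bigl(n^{k+1}|\Lambda|^{-(k+1)n}\bigr)\Bigr].\tag{9}$$

*The coefficient of $n$ in $\Pi_1$ is $-2\alpha\tau X(0)Y(0)\rho(0)\tilde\rho(0)$. Writing $[\xi^d]$ for a Taylor coefficient,*

$$\Pi_k(0)=\sum_{d+e+2c=k}(-1)^c\binom{1-\alpha}{c}\,[\xi^d]\bigl(\rho\,Y^eY'^c\bigr)\,[\eta^e]\bigl(\tilde\rho\,X^dX'^c\bigr).\tag{10}$$

*Proof.* Put $\varepsilon=\Lambda^{-n}$, $\theta=n\varepsilon$ and $Q=\varepsilon R$. Write $\log(\lambda(I)/\Lambda)=Ib(I)$, so that $b(0)=\tau$. The orbit equations become

$$\xi=\varepsilon RX(\eta),\qquad\eta=\varepsilon RY(\xi),\qquad R=\exp\bigl(-\theta RX(\eta)Y(\xi)b(I)\bigr).$$

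Treat $\varepsilon$ and $\theta$ as independent. The implicit function theorem gives a unique analytic solution near $(\xi,\eta,R)=(0,0,1)$. By (8), $\gamma(n)=\varphi(\Lambda)^n\Phi(\varepsilon,\theta)$, where

$$\Phi=\rho\tilde\rho R^\alpha\Bigl[1-\varepsilon^2R^2X'Y'+\theta R\frac{\lambda'}{\lambda}(Y+\xi Y')(X+\eta X')\Bigr]^{-\alpha}$$

is analytic at the origin. Its Taylor expansion gives (9). The factor $R^\alpha$ and the bracket each contribute $-\alpha\tau X(0)Y(0)$ to the relative term of order $\theta$, which gives the claim about $\Pi_1$.

The number $\Pi_k(0)$ is the coefficient of $\varepsilon^k$ in $\Phi(\varepsilon,0)=\rho\tilde\rho\,(1-\varepsilon^2X'Y')^{-\alpha}$. Here $\xi=\varepsilon X(\eta)$ and $\eta=\varepsilon Y(\xi)$. For this system, Good's form of Lagrange inversion [15] states that

$$\frac{h(\xi,\eta)}{1-\varepsilon^2X'Y'}=\sum_{d,e\ge0}\varepsilon^{d+e}\,[\xi^d\eta^e]\bigl(h\,X(\eta)^dY(\xi)^e\bigr).$$

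Apply it to each term of the binomial series for $h=\rho\tilde\rho\,(1-\varepsilon^2X'Y')^{1-\alpha}$. ∎

### C. Slopes

At a point $(0,y)\in K$ with $y\ne0$, let $\kappa(y)$ be the slope of $E^u$. By (7), one turn changes $\kappa/y^2$ by $-\tau_p$.

**Lemma 2.** *If $K$ contains a twisted cycle, then at every cycle $p$ the function $\kappa(y)/y^2$ takes infinitely many values in every neighbourhood of $y=0$. The same holds for stable directions along the unstable axis.*

*Proof.* Suppose that it takes finitely many values in some neighbourhood. It is continuous, so it is locally constant there. Thus along that part of the stable axis $E^u$ agrees locally on $K$ with an analytic line field.

Let $p'$ be twisted, possibly equal to $p$, and use its normal coordinates. An orbit from $p'$ to $p$ provides an arc $x=X(y)$ of the stable manifold of $p$ that crosses the unstable axis of $p'$ near $p'$. Pulling back along this orbit, we see that at the points of $K$ on the arc near $y=0$, the slope of $E^u$ agrees with an analytic function of $y$.

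Now take an unstable curve $y=Y(x)$ through a point $(0,y_0)\in K$, $y_0\neq0$. After $n$ turns it cuts the arc at a point of $K$ with ordinate $\eta_n\sim y_0\Lambda_{p'}^{-n}$. By (7), its slope there is $-n\tau_{p'}\eta_n^2(1+o(1))$. An analytic function divided by $\eta^2$ cannot grow like $\log(1/|\eta|)$, so this is a contradiction. For the stable directions use $f^{-1}$. ∎

## IV. A WEIGHT THAT SEPARATES THE DETERMINANTS

For $j>i$, every zero of $V_j^p$ is also a zero of $V_i^p$. We now show how to destroy this coincidence. A weight is *supported* in a clopen set $S\subset K$ if it vanishes near $K\setminus S$.

**Proposition 3.** *Let $p$ be a cycle, let $i\ge0$ and $k\ge1$, and define $z_*$ by $z_*\varphi(\Lambda_p)\Lambda_p^{-k}=1$. If $k\ge2$, assume that $K$ contains a twisted cycle. Then for some $N\ge1$ there are weights $g(z,u)$, affine in $(z,u)\in\mathbb C\times\mathbb C^N$, with the following properties.*

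*(A) The weights $g(z,0)$ are supported in one clopen set that contains only finitely many cycles, and $g(z,0)_p=z$. For each $j>i$, $V_j(g(z,0))$ is a nonzero constant times $V_j^p(z)$.*

*(B) $V_i(g(z,u))=u_1\cdots u_NH(z,u)$, where $H$ is entire and $H(z_*,0)\ne0$.*

The proof occupies the rest of this section.

### A. Construction

Take $N=N_k$, the order of $z_*$ as a zero of $V_i^p$. Label the triples with $d+e+2c=k$ as $(d_a,e_a,c_a)$, $a=1,\dots,N$. Choose $N$ further cycles $q_1,\dots,q_N$, the *satellites*, with eigenvalues $\Lambda_a$. Put $q_0=p$, and fix a base point on each cycle.

For every ordered pair $(a,b)\ne(0,0)$ choose an orbit from $q_a$ to $q_b$, homoclinic if $a=b$. Cut from it a segment that starts near the base point of $q_a$ and ends near that of $q_b$. We call this the *connection* $a\to b$.

In normal coordinates at $p$, the connection $a\to0$ ends at a point where the unstable manifold of $q_a$ is a graph $y=Y_a(x)$. The connection $0\to b$ starts at a point where the stable manifold of $q_b$ is a graph $x=X_b(y)$. The invariant manifolds of each cycle are dense in $K$. So if $k\ge2$, Lemma 2 allows us to arrange that

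$$\text{the }Y_a'(0)/Y_a(0)^2\text{ are distinct, and the }X_b'(0)/X_b(0)^2\text{ are distinct.}\tag{11}$$

Prolong all connections at both ends by the same large number of turns. This preserves (11), since it shifts each list by a constant.

Form a directed graph with a vertex for each cycle, a loop of $n_{q_a}$ edges at the vertex $a$, and a path of edges for each connection. Concatenating symbol sequences maps the bi-infinite paths of this graph into $K$. The map is injective, because the long periodic stretches allow each connection to be recognized. Its image is therefore a subshift of finite type, and so it is the maximal invariant set of a clopen set $S\subset K$. Split $S$ into small clopen pieces, one for each edge.

The weight is $0$ off $S$ and $1$ on $S$, except on these pieces:

- On one edge of the loop at $p$ it is $z$. On one edge of the loop at $q_a$ it is $w_a$.
- On the first edge of $a\to b$, for $a,b\ge1$, it is $u_a\kappa_{ab}$. The constants $\kappa_{ab}$ are chosen below.
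- On the first edge of $a\to0$ it is $u_a$, and on the last edge it is $x^{d_a}\circ f$.
- On the first edge of $0\to b$ it is $y^{e_b}$.

Let $V(z,w,u)$ be $V_i$ of this weight. It is entire in all variables. We define $g(z,u)$ by setting $w_a=w_a^*:=1/\varphi(\Lambda_a)$, the first zero of $V_i^{q_a}$.

At $u=0$ only the cycles $q_0,\dots,q_N$ remain, and $V_j^{q_a}(w_a^*)\ne0$ for $j>i$. This proves (A). If a single $u_a$ vanishes, no orbit can leave $q_a$, so $V$ has the factor $V_i^{q_a}(w_a)$. Hence $V(z,w^*,u)$ vanishes on each hyperplane $u_a=0$ and equals $u_1\cdots u_NH(z,u)$ with $H$ entire.

### B. Reduction to a finite determinant

A *passage* from $q_a$ to $q_b$, with $a,b\ge1$, is either the direct connection or the route through $p$ with $n\ge0$ turns. Each passage determines an orbit asymptotic to $q_a$ in the past and to $q_b$ in the future.

At the base point of each satellite choose unstable and stable eigenvectors of determinant $1$. Extend them to vector fields $e^u,e^s$ along the invariant manifolds, as the coordinate fields of the analytic linearizations of those curves. For a passage that starts at a point $x$ and lasts $t$ steps, put

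$$\Delta=\det\bigl(Df^te^u(x),\,e^s(f^tx)\bigr)\ne0.$$

Consider a cycle made of given passages, separated by $m_a$ turns around the satellites it visits. Then

$$\Lambda_{\rm cycle}\Big/\prod_a\Lambda_a^{m_a}\longrightarrow\prod_{\rm passages}\Delta\qquad\text{as all }m_a\to\infty.\tag{12}$$

To see this, cut the cycle at the midpoints of its stays at the satellites. Each piece is exponentially close to the orbit of its passage, and $\psi$ is Hölder continuous. Along that orbit, the expansion from $m$ turns before the passage to $m'$ turns after it is $\Lambda_a^m\Lambda_b^{m'}(\Delta+o(1))$, by area preservation. Hölder continuity also bounds the modulus of the ratio in (12) between $C^{-t}$ and $C^t$, where $t$ is the total length of the passages, uniformly in the $m_a$.

For a cyclically ordered set $\omega$ of satellites, consider the cycles that visit exactly these satellites, once each and in this order. Let $\Xi_\omega$ be the sum of

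$$\frac{g_{\rm cycle}\,\varphi(\Lambda_{\rm cycle})}{(1-\Lambda_{\rm cycle}^{-1})^2(1-\Lambda_{\rm cycle}^{-2})}$$

over them, with the factors $u_a$ omitted. By the bound just given, it converges for $|w_a|<|w_a^*|$ and small $z$. Exponentiating $\log V$ shows that the coefficient of $u_1\cdots u_N$ in $V$ is

$$V_i^p(z)\prod_aV_i^{q_a}(w_a)\sum_{\pi\in S_N}\ \prod_{\omega\text{ a cycle of }\pi}(-\Xi_\omega).\tag{13}$$

Let each $w_a$ tend radially to $w_a^*$. By (12), Abel's theorem and dominated convergence,

$$\prod_{a\in\omega}(1-w_a/w_a^*)\;\Xi_\omega\longrightarrow\prod_{a\in\omega}\bigl(G(z)+D\bigr)_{a,\pi(a)}.$$

Here $D_{ab}=\kappa_{ab}\varphi(\Delta)$ comes from the direct connection, so $D$ is an arbitrary constant matrix. The matrix $G_{ab}(z)=\sum_nz^n\gamma_{ab}(n)$ sums the passages through $p$. Since $w_a^*$ is a simple zero of $V_i^{q_a}$, (13) becomes

$$H(z,0)=C\,V_i^p(z)\det\bigl(G(z)+D\bigr),\qquad C\ne0,\tag{14}$$

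for small $z$.

### C. The pole of the finite determinant

Transported along the connections, $e^u$ and $e^s$ become $U_a(\xi)(1,Y_a')$ and $\tilde U_b(\eta)(X_b',1)$, with $U_a,\tilde U_b$ analytic and nonzero. So for large $n$, $\gamma_{ab}(n)$ is the quantity of Lemma 1, with

$$\rho_a=\xi^{d_a}\varphi(U_a(\xi)),\qquad\tilde\rho_b=\eta^{e_b}\varphi(\tilde U_b(\eta)).$$

By (9), $G$ is meromorphic for $|z|<|\Lambda_pz_*|$, and (14) holds there. The principal part of $G$ at $z_*$ is that of $\sum_n\Pi_k(n)(z/z_*)^n$, where $\Pi_k$ is now a matrix.

By (10), $\Pi_k(0)=\mathsf A\mathsf C\mathsf B^{\mathsf T}$, with

$$\mathsf A_{a,(d,e,c)}=[\xi^d](\rho_aY_a^eY_a'^c),\qquad\mathsf B_{b,(d,e,c)}=[\eta^e](\tilde\rho_bX_b^dX_b'^c).$$

The matrix $\mathsf C$ is diagonal with entries $(-1)^c\binom{1-\alpha}c$, which are nonzero because $\alpha$ is not an integer.

The entries of $\mathsf A$ vanish for $d<d_a$. For $d=d_a$ they equal

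$$\varphi(U_a(0))\,Y_a(0)^{k-d}\,\bigl(Y_a'(0)/Y_a(0)^2\bigr)^c.$$

So $\mathsf A$ is block triangular, and its diagonal blocks are Vandermonde matrices with nonzero row factors. They are invertible by (11). For $k=1$ they have size one and (11) is not needed. The same argument, ordered by $e$, applies to $\mathsf B$. Thus $\Pi_k(0)$ is invertible.

If $v$ is a constant vector and $G(z)v$ is regular at $z_*$, then $\Pi_k(n)v$ vanishes identically in $n$, so $v=0$. Hence the principal parts of $G(z)v(z)$, for $v$ holomorphic at $z_*$, form a space of dimension $\delta\ge N$.

Bring $G$ to diagonal (Smith–McMillan) form by invertible holomorphic matrices on both sides. Then $\delta$ is the sum of the pole orders of the diagonal entries. By the Cauchy–Binet formula, some minor of $G$ has a pole of order $\delta$.

The minors of $G$ are, up to sign, the coefficients of $\det(G+D)$ as a polynomial in the entries of $D$. We can therefore choose $D$ so that $\det(G+D)$ has a pole of order at least $N$ at $z_*$. The zero of $V_i^p$ there has order exactly $N$, and $H$ is entire. So (14) gives $H(z_*,0)\ne0$, which proves (B). ∎

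## V. THE DETERMINANTS HAVE NO COMMON FACTOR

Fix $i<j$. Let $\mathcal W\subset\mathcal O$ be a linear subspace that contains a nowhere vanishing germ and is closed under multiplication by locally constant functions. We use $\mathcal W=\mathcal O$ except in Theorem 2(b).

### A. The common divisor

For a finite-dimensional $E\subset\mathcal W$, let $D_E$ be the greatest common divisor of the zero divisors of $V_i|_E$ and $V_j|_E$. It misses the origin, so it can be restricted to any subspace. If $E\subset E'$, then $D_{E'}|_E\le D_E$. Put

$$\mathcal C_E=\inf_{E'\supset E}D_{E'}|_E.$$

Only finitely many components of $D_E$ meet a compact set, so on that set the infimum is attained for all sufficiently large $E'$. Hence the $\mathcal C_E$ are compatible with restriction. We call this family the *common divisor* $\mathcal C$. A weight $g$ lies outside $\mathcal C$ exactly when, in some $E\ni g$, the two determinants have no common component through $g$.

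Suppose that a clopen set $S$ contains only finitely many cycles. On weights supported in $S$, $V_j$ is the finite product of the $V_j^p(g_p)$. Take a space $E$ of such weights, large enough that the values of $g$ at the points of these cycles are independent coordinates. The hypersurfaces $\{g_p=z\}$, $z\ne0$, are then irreducible, so $\mathcal C_E$ is a sum of them.

Their multiplicities define a divisor $\mathcal C_p$ in the $z$ plane, contained in the zeros of $V_j^p$. It does not depend on $S$ or $E$, since it can be computed on weights supported in arbitrarily small neighbourhoods of $p$.

### B. A common divisor shows up on one cycle

**Lemma 4.** *If $\mathcal C_p=0$ for every cycle $p$, then $\mathcal C=0$.*

*Proof.* For $g\in\mathcal W$, let $1/\lambda_1,1/\lambda_2,\dots$ be the points of $\mathcal C$ on the line $t\mapsto tg$, with multiplicity. Put $\mathsf p_n(g)=\sum_l\lambda_l^n$.

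These points are zeros of $V_j(tg)$. By (5) and Jensen's formula, the number of $\lambda_l$ with $|\lambda_l|>r$ is $O(|\log r|^A)$ as $r\to0$, locally uniformly on each $E$. The partial sums over $|\lambda_l|>r$ are locally holomorphic by the residue theorem. So $\mathsf p_n$ is holomorphic on $E$. It is homogeneous of degree $n$, hence a polynomial.

Fix $g$ and $n$. Partition $K$ into the cylinders $B$ given by words of length $n$, and consider $\mathsf p_n(\sum_Bv_Bg1_B)$ as a polynomial in the $v_B$. Each monomial involves at most $n$ variables. It therefore suffices to show that $\mathsf p_n$ vanishes on weights supported in a union $S$ of at most $n$ cylinders.

By the Morse–Hedlund theorem [16], a bi-infinite sequence containing at most $n$ words of length $n$ is periodic, with period at most $n$. So $S$ contains only finitely many cycles. By hypothesis $\mathcal C$ is then empty on weights supported in $S$, and $\mathsf p_n$ vanishes on them.

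Thus $\mathsf p_n(g)=0$ for all $n$. The function $\sum_l\lambda_l/(1-t\lambda_l)$ then vanishes identically, so there are no $\lambda_l$. ∎

### C. No cycle carries a common divisor

**Lemma 5.** *If a family $g(z,u)$ in $\mathcal W$ satisfies (A) and (B) for $p$ and $z_*$, then $z_*\notin\mathcal C_p$.*

*Proof.* Let $E$ contain the family, and let $W$ be an entire function on $E$ with divisor $\mathcal C_E$. Suppose that $z_*\in\mathcal C_p$. By (A), $W(g(z_*,0))=0$. By (B), $W(g(z,u))$ divides $u_1\cdots u_N$ near $(z_*,0)$, so it is divisible by some $u_a$. But it also divides $V_j(g(z,u))$. Hence $V_j(g(z,0))\equiv0$, which contradicts (A). ∎

**Proposition 6.** *If $K$ contains a twisted cycle and $\mathcal W=\mathcal O$, then $\mathcal C=0$ for all $i<j$.*

*Proof.* A point $z_*$ of $\mathcal C_p$ is a zero of $V_j^p$, so $z_*\varphi(\Lambda_p)\Lambda_p^{-k}=1$ for some $k\ge j-i\ge1$. Proposition 3 and Lemma 5 exclude it. Now apply Lemma 4. ∎

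## VI. GENERIC CEILING FUNCTIONS

We use two standard facts of complex analysis.

First, $K\subset\mathbb R^2$ is polynomially convex. By the Oka–Weil theorem, every germ is a uniform limit of polynomials on some complex neighbourhood of $K$.

Second, consider two holomorphic functions near a point, and a local foliation by curves. Assume that the second function does not vanish identically on the leaf through the point. The *resultant* of a nearby leaf is the product of the values of the first function at the nearby zeros of the second. It depends holomorphically on the leaf. In finite dimensions, by Weierstrass preparation, it vanishes identically exactly when the two functions have a common component through the point.

### A. Proof of Theorem 1

Fix $i<j$ and a closed disc in the $s$ plane. The set of $T$ for which $V_i(s)$ and $V_j(s)$ have no common zero in the disc is open. We show that it is dense.

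Given $T_0$, there are finitely many common zeros in the disc. Let $s^0$ be one of them. It is nonzero because $\operatorname{Re}s^0\le s_j<0$. The resultant in $s$ near $s^0$ is an analytic function $\operatorname{Res}(T)$ near $T_0$. It suffices to prove that $\operatorname{Res}\not\equiv0$, since finitely many such functions are simultaneously nonzero at points arbitrarily close to $T_0$.

Put $\chi_0=-s^0T_0$ and $g_0=\mu e^{\chi_0}$. By Proposition 6, there is a space $E\ni g_0$ in which $V_i$ and $V_j$ have no common component through $g_0$. Let $r(g)$ be their resultant along the line $t\mapsto tg$, near $t=1$. It does not vanish identically on $E$ near $g_0$.

Choose a complex neighbourhood $\Omega'$ of $K$ small enough for polynomial approximation of $\log(g/g_0)$, for $g\in E$ near $g_0$. The function $r$ is holomorphic on a ball about $g_0$ in $H^\infty(\Omega')$. So there is a polynomial $h$, small on $\Omega'$, with $r(g_0e^h)\ne0$.

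Let $\mathcal L$ be the complex span of $1$, $T_0$ and the two real polynomials $\operatorname{Re}h$, $\operatorname{Im}h$. On $\mathcal L$, the resultant of $V_i(\mu e^\chi)$ and $V_j(\mu e^\chi)$ in the direction of the constants is $r(\mu e^\chi)$, which is not identically zero. So these two functions have no common component through $\chi_0$.

Their resultant along the lines through the origin of $\mathcal L$ is therefore not identically zero either. That resultant is $\operatorname{Res}(T)$ for complex $T\in\mathcal L$. Being holomorphic, it cannot vanish on all real $T\in\mathcal L$ near $T_0$, and these lie in $\mathcal T$. This proves density. Baire's theorem, applied to all pairs $i<j$ and a sequence of discs, gives the absence of common zeros.

It remains to produce zeros. We use the Hadamard factorization argument of ref. [9]. Remove from $\mathcal T$ the countably many hyperplanes $T_p=T_{p'}$, $p\ne p'$. The shortest period $T_{\min}$ then belongs to a single cycle, so

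$$V_j(s)=1-c_je^{-sT_{\min}}(1+o(1)),\qquad c_j\ne0,\qquad\operatorname{Re}s\to+\infty.$$

If the finite-order function $V_j$ had finitely many zeros, $V_j'/V_j$ would be rational. But it is not identically zero and decays exponentially along the positive real axis, which is impossible. ∎

### B. Proof of Theorem 2

By (2) and sect. II B, it suffices to show that $V_0(s_1)\ne0$. For a real germ $\chi$ put

$$P_1(\chi)=P(\chi-\tfrac32\psi),\qquad\Gamma(\chi)=V_0\bigl(\mu e^{\chi-P_1(\chi)}\bigr).$$

Then $V_0(s_1)=\Gamma(-s_1T)$. Take $i=0$ and $j=1$. In case (a) let $\mathcal W=\mathcal O$, and let $p$ be any cycle. In case (b) let $\mathcal W$ consist of the locally constant multiples of $e^{-s_1T}$, and let $p$ be twisted. Let $z_*$ be the first zero of $V_1^p$, which corresponds to $k=1$.

*A separating family exists in $\mathcal W$.* In case (a) this is Proposition 3. In case (b) repeat its construction with one satellite and with $d_1=e_1=0$. Multiply the weight by $e^{-s_1T}$, and rescale the loop factors so that the two cycles still have weights $z$ and $w_1$. Since $T$ is Hölder continuous, the derivation of (14) is unchanged.

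In normal coordinates $\vartheta=x\,dy+dh$ for some analytic $h$, and (3) pulls $x\,dy$ back to $x\,dy-I\,d\log\lambda$. So the sum of $T$ over one turn is $T_p+h\circ f^{n_p}-h+O(I^2)$. The terms in $h$, and the convergent sums of $T$ along the invariant manifolds of the satellite, only multiply $\rho$ and $\tilde\rho$ by nonvanishing analytic functions. The remainder contributes a relative error $O(n\Lambda_p^{-2n})$.

By Lemma 1, $\Pi_1$ has degree one, so $G$ has a double pole at $z_*$. The zero of $V_0^p$ there has order $N_1=2$, and (14) gives (B).

In both cases Lemma 5 now shows that $z_*\notin\mathcal C_p$.

*$\Gamma$ is not identically zero.* Suppose that $\Gamma(\log a)=0$ for every positive $a\in\mathcal W$. The weight $g_a=\mu a\,e^{-P_1(\log a)}$ is a simple zero of $V_1$. Let $E$ be $\mu$ times the complexification of a finite-dimensional real subspace of $\mathcal W$ containing $a$. Near $g_a$, the zero set of $V_1$ in $E$ is the complexification of the real hypersurface formed by such weights. So $V_0$ vanishes on it. These spaces $E$ exhaust $\mathcal W$, and hence $g_a\in\mathcal C$.

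Take $a=e^{-s_1T}(1_S+\epsilon)$, where $S$ is a clopen neighbourhood of $p$ containing no other cycle, and let $\epsilon\downarrow0$. By Hurwitz's theorem, $g_a$ tends to a weight supported in $S$ with $g_p=z_*$. Since $\mathcal C$ is closed in each finite-dimensional space, $z_*\in\mathcal C_p$. This is a contradiction.

*Return to ceiling functions.* We have found $\chi^*$ with $\Gamma(\chi^*)\ne0$. In case (a), approximation lets us take it to be a real polynomial. In case (b), $\chi^*+s_1T$ is locally constant. Put

$$\chi_t=-(1-t)s_1T+t\chi^*,\qquad T_t=\frac{\chi_t-P_1(\chi_t)}{-s_1}.$$

By analyticity, $\Gamma(\chi_t)\ne0$ for small $t\ne0$. The ceiling $T_t$ has the same $s_1$ as $T$, tends to $T$ as $t\to0$, and satisfies $V_0(s_1)=\Gamma(\chi_t)\ne0$. This condition is open in $\mathcal T$, which proves (a).

In case (b), $T_t-T$ depends on finitely many symbols. For large $L$, $V_0(s_1)$ is therefore a real-analytic function of $c$, not identically zero, on the convex set where $T+c>0$. Its zero set has measure zero. ∎

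## VII. CONCLUSIONS AND SUMMARY

For twisted analytic horseshoes with a generic ceiling function, the conjecture of refs. [2,4] holds in the whole complex plane. Passing from $Z$ to $F$ removes infinitely many poles and creates none, although infinitely many remain.

The same theorem limits what can be gained by changing the exponents in (1). The poles of every Selberg-type product are read off from the signs of the coefficients of $(1-x)^2(1-x^2)m(x)$. No product whose exponents grow more slowly than $k^2/4$ is entire, and every entire product contains the Vattay determinant as a factor.

We have not decided the question for a prescribed ceiling function, such as the unperturbed flight length of the 3-disk system. Within the class of Hamiltonian actions we have established only the first pole of $Z$. Analyticity enters essentially through the bound (5), which can fail for smooth weights [11].
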